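\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sr}{\sqrt{\rho}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Rotating anelastic Navier--Stokes system]
{Global strong solutions to the $3$D rotating anelastic Navier--Stokes system for large data in domains of arbitrary shape}
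\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the anelastic Navier--Stokes system with the Coriolis force in a bounded Lipschitz domain of $\R^3$, under the no-slip condition. The background density vanishes like the $n$-th power of the distance to the boundary, with $n>1$. This covers polytropic gases with adiabatic exponent $1<\gamma<2$. We prove that arbitrarily large $H^2$ data and arbitrarily large persistent forces generate a unique global strong solution when the rotation is fast enough. The domain need not be symmetric or convex, and no information on the spectrum of the inertial waves is used. The proof rests on two facts. A cancellation in a weighted vorticity estimate shows that the Coriolis force generates only spatial frequencies far below the cube root of the rotation speed. In that range, Strichartz estimates on short time intervals give an $L^4$ inequality with two-dimensional scaling.
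\end{abstract}
\maketitle

\section{Introduction}
Slow motions in a rotating star or giant planet are commonly described by the anelastic approximation, which keeps the density stratification and discards the sound waves \cite{OP,Go,BR}. In a bounded domain $D\subset\R^3$, the viscous anelastic system reads
\begin{equation}\label{eq:main}
\begin{cases}
\rho\,(\partial_tu+u\cdot\nabla u+\Omega\,e_3\times u+\nabla p)=\cL u+\rho f, & t>0,\ x\in D,\\
\div(\rho u)=0, & t>0,\ x\in D,\\
u=0, & t>0,\ x\in\partial D,\\
u(0,x)=u_0(x), & x\in D.
\end{cases}
\end{equation}
The unknowns are the velocity $u$ and the reduced pressure $p$. The number $\Omega\in\R$ measures the speed of rotation about $e_3=(0,0,1)$, and $f$ is a given force, for instance a tidal one. The viscous operator is
\[
\cL u=\mu\Delta u+(\mu+\lambda)\nabla\div u
\]
with constants $\mu>0$ and $2\mu+\lambda>0$. After rescaling time and velocity, we may and do take $\mu=1$.

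The density $\rho=\rho(x)$ is prescribed. For a gas with pressure law $\rho^\gamma$ at rest in a smooth effective potential $\Phi$, hydrostatic balance gives $D=\{\Phi<0\}$ and $\rho=c(-\Phi)^n$, where $n=1/(\gamma-1)$. If $\nabla\Phi\neq0$ on $\partial D$, then $\rho$ is comparable to $d^{\,n}$, where $d(x):=\operatorname{dist}(x,\partial D)$. This behavior is known as the physical vacuum. More generally, we assume that $D$ is a bounded Lipschitz domain and that
\begin{equation}\label{eq:rho}
\rho=h^n,\quad n>1,\quad h\in C^\infty(D),\quad h\geq C_h^{-1}d,\quad |\nabla^kh|\leq C_h\,d^{\,1-k}\quad(0\leq k\leq4).
\end{equation}
Every such domain carries a function $h$ of this kind, for example the regularized distance \cite[Chapter VI]{St}. The range $n>1$ contains the monatomic ($n=3/2$), diatomic ($n=5/2$) and radiation dominated ($n=3$) gases.

Near an interior point, \eqref{eq:main} behaves on small scales like the three-dimensional Navier--Stokes equations, so the energy is supercritical. Our purpose is to show that fast rotation nevertheless prevents singularities for large data, whatever the shape of $D$.

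We first recall what is known about the anelastic system. It was derived from the compressible Navier--Stokes equations by Masmoudi \cite{Ma} and by Feireisl, M\'alek, Novotn\'y and Stra\v{s}kraba \cite{FMNS}; see \cite{CFLZ,OW} for recent developments. The work closest to ours is that of Liu and Titi \cite{LT}. They treated the non-rotating system in a flat periodic layer with stress-free walls, and allowed a physical vacuum with $n>3/2$. They obtained local strong solutions for a class of $H^2$ data. These solutions are global in two dimensions, and in three dimensions when the data are small.

For a fluid of constant density, the regularizing effect of fast rotation was discovered by Babin, Mahalov and Nicolaenko \cite{BMN}. They worked on periodic boxes and showed that the resonant part of the nonlinearity satisfies an estimate of two-dimensional type. Related results in cylinders are discussed in \cite{MN}. In the whole space and in an infinite layer, the waves disperse to infinity and global regularity follows from Strichartz estimates; see Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}, and \cite{GR,IT,KLT1}. Fujii and Watanabe \cite{FW} extended this approach to weakly compressible flows in $\R^3$. All of these proofs use an explicit description of the linear flow.

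No such description is available in a general domain. Inertial waves cannot escape, their wavelength changes at each reflection, and they may focus on attractors \cite{RGV,FL}. The available studies of curved boundaries, such as \cite{CFG}, concern the asymptotics of weak solutions. We know of no theorem giving global regularity for large data under fast rotation for the anelastic system, nor of any such theorem in bounded domains of general shape.

Set $\cV:=\{u\in H^1_0(D)^3\,;\ \div(\rho u)=0\}$. Strong solutions are defined in Section \ref{sec:pre}. We prove the following.

\begin{thm}\label{thm:main}
Let $D\subset\R^3$ be a bounded Lipschitz domain, and let $\rho$ satisfy \eqref{eq:rho}. There is a constant $C_0=C_0(D,n,C_h,\lambda)$ with the following property. Let $u_0\in\cV$ with $\sr\nabla^2u_0\in L^2(D)$, let $f\in L^\infty(0,\infty;H^1(D))$, and put
\[
E:=1+\|\sr u_0\|_{L^2}^2+\|f\|_{L^\infty(0,\infty;H^1)}^2 .
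\]
If
\begin{equation}\label{eq:Omega}
|\Omega|\geq\exp(C_0E^3)+\|\nabla u_0\|_{L^2}^2+\|\sr\nabla^2u_0\|_{L^2}^2,
\end{equation}
then \eqref{eq:main} has a unique global strong solution. It satisfies
\[
u\in C\big([0,\infty);\cV\cap H^2_{\rm loc}(D)\big)\cap L^2_{\rm loc}\big([0,\infty);H^3_{\rm loc}(D)\big),\qquad
\sup_{t\geq0}\|\nabla u(t)\|_{L^2}^2\leq C_0E^2|\Omega| .
\]
\end{thm}

\begin{rem}
We comment on the hypotheses.
\begin{itemize}
\item The theorem applies to every $u_0\in\cV\cap H^2(D)$. The data need not be close to geostrophic balance, and the force need not decay in time.
\item The condition $n>1$ comes from a scaling at the boundary. For $x_0\in\partial D$, the system keeps its form if $(\rho,u,\Omega)$ is replaced by
\[
\big(\ell^{-n}\rho(x_0+\ell x),\ \ell^{n+1}u(\ell^{n+2}t,x_0+\ell x),\ \ell^{n+2}\Omega\big).
\]
The energy is then multiplied by $\ell^{n-1}$. The same scaling shows that viscosity dominates the Coriolis force in a boundary layer of thickness $\delta=|\Omega|^{-1/(n+2)}$.
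\item Our proof does not cover $0\leq n\leq1$, and in particular it says nothing about a fluid of constant density. It also uses the no-slip condition and the constancy of $\mu$.
\end{itemize}
\end{rem}

\begin{rem}
Here is the mechanism of the proof. The Coriolis term does not cancel in estimates of derivatives. For a general weight it contributes $|\Omega|N^{-1}$ to the growth rate at frequency $N$, against the damping rate $N^2$, and so allows frequencies up to $|\Omega|^{1/3}$. For the weight $\rho$ the leading contribution is a divergence (Lemma \ref{lem:linear}). This lowers the relevant frequency to
\[
M=\max\{\delta^{-1},|\Omega|^{1/4}\}\ll|\Omega|^{1/3}.
\]
A wave of frequency $N$ travels a unit distance in a time of order at least $N/|\Omega|$. On intervals of this length the Strichartz estimate of $\R^3$ can be used away from the boundary. For $N\ll|\Omega|^{1/3}$, these intervals are shorter than the viscous time $N^{-2}$, and summing over them gives an $L^4$ bound with the scaling of the planar Ladyzhenskaya inequality (Lemma \ref{lem:L4}). As in two dimensions, such a bound suffices for large data.

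Summing Strichartz estimates over frequency dependent time intervals is an idea of Bahouri and Chemin \cite{BC} and Tataru \cite{Ta}; see also \cite{BGT}. Our implementation by step functions follows the atomic decompositions of Koch and Tataru \cite{KT}.
\end{rem}

Section \ref{sec:pre} contains the functional setting and some weighted elliptic inequalities. Section \ref{sec:lin} gives the two linear estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:pf}, and the local theory is worked out in Appendix \ref{sec:A}.

The letters $c$ and $C$, and the constants implicit in $\lesssim$, depend only on $D$, $n$, $C_h$ and $\lambda$. We write $\|\cdot\|$ for the $L^2$ norm in space, and $|v|_\rho:=\|\sr v\|$. Functions with compact support in $D$ are extended by zero to $\R^3$.

\section{Preliminaries}\label{sec:pre}
Put $b:=\nabla\log\rho$. By \eqref{eq:rho}, $|\nabla^kb|\lesssim h^{-1-k}$ for $k\leq3$. For $u\in\cV$ and $\omega:=\curl u$, we have
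\begin{equation}\label{eq:ident}
\div u=-b\cdot u,\qquad \Delta u=-\curl\omega-\nabla(b\cdot u),\qquad
\rho\curl(\rho^{-1}\cL u)=\Delta\omega-b\times\cL u .
\end{equation}
We freely use Hardy's inequality in a bounded Lipschitz domain \cite{Ne}:
\begin{equation}\label{eq:hardy}
\|u/h\|\lesssim\|\nabla u\|,\qquad u\in H^1_0(D).
\end{equation}

Let $\cH$ be the closure of $\cV$ in $L^2(\rho\,dx)$, and let $\Pi$ be the orthogonal projection of $L^2(\rho\,dx)$ onto $\cH$. The quadratic form of $-\cL$ on $\cV$ is
\[
a(u)=\|\curl u\|^2+(2+\lambda)\|\div u\|^2,
\]
which is comparable to $\|\nabla u\|^2$. It defines a positive self-adjoint operator $A$ on $\cH$ with compact inverse, and $a(u)\leq|u|_\rho|Au|_\rho$.

\begin{df}
A strong solution of \eqref{eq:main} on $[0,T)$ is a function
\[
u\in C([0,T);\cV)\cap L^2_{\rm loc}([0,T);\Dom A)\cap H^1_{\rm loc}([0,T);\cH)
\]
such that $u(0)=u_0$ and
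\begin{equation}\label{eq:abstract}
\partial_tu+Au+\Pi(u\cdot\nabla u+\Omega\,e_3\times u-f)=0 .
\end{equation}
\end{df}

Testing \eqref{eq:abstract} with $\rho^{-1}\psi$, where $\psi\in C_c^\infty(D)$ is divergence free, one recovers \eqref{eq:main} with some distribution $p$. The next lemma shows that the nonlinear term is well defined, and that it is weak near the boundary.

\begin{lemm}\label{lem:elliptic}
The space $\Dom A$ embeds continuously into $H^2_{\rm loc}(D)$. For $u\in\Dom A$ and $R>0$,
\[
\int_{\{h<R\}}\rho|u|^2|\nabla u|^2dx\lesssim R^{3n/2}\|\nabla u\|^3|Au|_\rho+R^{n-1}\|\nabla u\|^4 .
\]
\end{lemm}

\begin{proof}
Let $g=Au$. Testing with $\rho^{-1}\curl\psi$, $\psi\in C_c^\infty(D)$, gives $\curl(\rho^{-1}\cL u+g)=0$. Hence
\[
\Delta\omega=b\times\cL u-\rho\curl g .
\]
Let $B$ be a ball with center $x_0\in D$ and radius $\ell=d(x_0)/4$. On the doubled ball $2B$, the $H^{-1}$ norm of the right-hand side is at most $C\ell^{-1}\|\nabla u\|_{L^2(2B)}+C\ell^n\|g\|_{L^2(2B)}$. We apply the interior estimates for the Laplacian to $\omega$, and then to $u$ through \eqref{eq:ident}. This gives
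\[
\|\nabla^2u\|_{L^2(B)}\lesssim\ell^{n/2}\|\sr g\|_{L^2(2B)}+\ell^{-1}\|(\nabla u,u/h)\|_{L^2(2B)} .
\]
By the H\"older and Sobolev inequalities,
\begin{align*}
\int_B\rho|u|^2|\nabla u|^2dx
&\lesssim\ell^n\|u\|_{L^6(D)}^2\|\nabla u\|_{L^2(B)}\big(\|\nabla^2u\|_{L^2(B)}+\ell^{-1}\|\nabla u\|_{L^2(B)}\big)\\
&\lesssim\|\nabla u\|^2\|\nabla u\|_{L^2(B)}\big(\ell^{3n/2}\|\sr g\|_{L^2(2B)}+\ell^{n-1}\|(\nabla u,u/h)\|_{L^2(2B)}\big).
\end{align*}
Cover $\{h<R\}$ by such balls, with $\ell\lesssim R$, so that the balls $2B$ have bounded overlap. Summation and \eqref{eq:hardy} finish the proof.
\end{proof}

Fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. For $|\Omega|\geq e$ we set
\begin{equation}\label{eq:scales}
\delta:=|\Omega|^{-\frac1{n+2}},\qquad M:=\max\{\delta^{-1},|\Omega|^{1/4}\},\qquad\zeta:=\theta(h/\delta).
\end{equation}
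The function $\zeta$ is supported in $\{h\geq\delta\}$. For $k=1,2$, the derivative $\nabla^k\zeta$ is $O(\delta^{-k})$ and is supported in $\{\delta\leq h\leq2\delta\}$. Our second order energy and its dissipation are measured by
\begin{equation}\label{eq:ZY}
Z:=\|\sr\zeta^2\nabla\omega\|^2,\qquad
Y:=\|\zeta^2\nabla^3u\|+\delta^{-1}\|\zeta\nabla^2u\|+\delta^{-2}\|\nabla u\| .
\end{equation}

\begin{lemm}\label{lem:divcurl}
For $u\in\cV\cap H^2_{\rm loc}(D)$,
\begin{equation}\label{eq:Zcontrol}
|\zeta^2\nabla^2u|_\rho\lesssim Z^{1/2}+\delta^{-2}|u|_\rho,\qquad
|\zeta\nabla u|_\rho^2\lesssim|u|_\rho\big(Z^{1/2}+\delta^{-2}|u|_\rho\big).
\end{equation}
If moreover $u\in H^3_{\rm loc}(D)$, then
\begin{equation}\label{eq:Ycontrol}
\|\zeta\nabla^2u\|^2\lesssim\|\nabla u\|\,Y,\qquad Y\lesssim\|\zeta^2\Delta\omega\|+\delta^{-2}\|\nabla u\| .
\end{equation}
\end{lemm}

\begin{proof}
Let $m=1$ or $m=\sqrt\rho$, so that $|\nabla^km|\lesssim\delta^{-k}m$ on the support of $\zeta$ for $k=1,2$. For $g\in H^2_{\rm loc}(D)$, integration by parts and Young's inequality give
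\begin{equation}\label{eq:int1}
\|m\zeta\nabla g\|^2\lesssim\|mg\|\big(\|m\zeta^2\Delta g\|+\delta^{-2}\|mg\|\big).
\end{equation}
Together with $\|\nabla^2(m\zeta^2g)\|=\|\Delta(m\zeta^2g)\|$, this yields
\begin{equation}\label{eq:int2}
\|m\zeta^2\nabla^2g\|+\delta^{-1}\|m\zeta\nabla g\|\lesssim\|m\zeta^2\Delta g\|+\delta^{-2}\|mg\| .
\end{equation}

Take $m=\sqrt\rho$ and $g=u$. By \eqref{eq:ident},
\[
|\zeta^2\Delta u|_\rho\lesssim Z^{1/2}+\delta^{-1}|\zeta\nabla u|_\rho+\delta^{-2}|u|_\rho .
\]
The middle term is absorbed by means of \eqref{eq:int1}, and \eqref{eq:Zcontrol} follows.

Now take $m=1$. The first inequality in \eqref{eq:Ycontrol} follows from \eqref{eq:int1} with $g=\nabla u$. From \eqref{eq:int2} with $g=\nabla u$, together with \eqref{eq:ident} and \eqref{eq:hardy}, we get
\[
Y\lesssim\|\zeta^2\nabla^2\omega\|+\delta^{-1}\|\zeta\nabla^2u\|+\delta^{-2}\|\nabla u\| .
\]
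We estimate the first term by \eqref{eq:int2} with $g=\omega$. The second is at most $C(\delta^{-2}\|\nabla u\|Y)^{1/2}$ and can be absorbed.
\end{proof}

\section{Linear analysis}\label{sec:lin}
Dividing the momentum equation by $\rho$ and taking the curl, we obtain
\begin{equation}\label{eq:vort}
\partial_t\omega=\Omega(\partial_3u-e_3\div u)+\rho^{-1}(\Delta\omega-b\times\cL u)-\curl(u\cdot\nabla u)+\curl f .
\end{equation}
The multiplier associated with $Z$ is
\[
\Psi:=-\div(W\nabla\omega),\qquad W:=\rho\,\zeta^4 .
\]
Our first lemma estimates its product with the linear terms of \eqref{eq:vort}.

\begin{lemm}\label{lem:linear}
For $u\in\cV\cap H^3_{\rm loc}(D)$ we have $\|\Psi\|\lesssim Y$ and
\[
\int_D\Psi\cdot\Big(\Omega(\partial_3u-e_3\div u)+\rho^{-1}(\Delta\omega-b\times\cL u)\Big)dx\leq-cY^2+CM^4\|\nabla u\|^2 .
\]
\end{lemm}

\begin{proof}
We have $\rho^{-1}\Psi=-\zeta^4\Delta\omega+O(\delta^{-1}\zeta^3|\nabla^2u|)$, so $\|\Psi\|\lesssim Y$. By \eqref{eq:Ycontrol}, the viscous contribution is at most
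\begin{equation}\label{eq:visc}
-\tfrac12\|\zeta^2\Delta\omega\|^2+C\delta^{-2}\|\zeta\nabla^2u\|^2\leq-cY^2+C\delta^{-4}\|\nabla u\|^2 .
\end{equation}

The Coriolis contribution equals $\Omega\sum_jQ(\partial_ju)$, where
\[
Q(v):=\int_DW\curl v\cdot(\partial_3v-e_3\div v)\,dx .
\]
Fix $j$ and let $v=\partial_ju$. Then $\div v=-b\cdot v-\partial_jb\cdot u$. We also use
\[
\curl v\cdot\partial_3v=\tfrac12\partial_3(v\cdot\curl v)+\tfrac12\div(v\times\partial_3v),\qquad Wb=\nabla W-\rho\nabla(\zeta^4).
\]
The second identity is the reason for choosing the weight $\rho$. Integrating by parts, we find
\begin{equation}\label{eq:Q}
Q(v)=\sum_{i=1}^3\int_D\partial_iW\,B_i\,dx-\int_D\rho\,\big(v\cdot\nabla(\zeta^4)\big)(\curl v)_3\,dx+\int_DW(\partial_jb\cdot u)(\curl v)_3\,dx,
\end{equation}
where $B_i$ are the components of
\[
B:=(\curl v)_3\,v-\tfrac12\,v\times\partial_3v-\tfrac12(v\cdot\curl v)\,e_3 .
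\]
Each $B_i$ is a divergence, up to a multiple of $\div v$. Indeed, expanding both sides shows that
\begin{align*}
B_1&=\partial_1(v_1v_2)+\tfrac12\partial_2(v_2^2-v_1^2)+\tfrac12\partial_3(v_2v_3)-v_2\div v,\\
B_2&=\tfrac12\partial_1(v_2^2-v_1^2)-\partial_2(v_1v_2)-\tfrac12\partial_3(v_1v_3)+v_1\div v,\\
B_3&=\tfrac12\partial_1(v_2v_3)-\tfrac12\partial_2(v_1v_3).
\end{align*}
We integrate these divergences by parts. In the last integral of \eqref{eq:Q} we also move the derivative off $v$. Since $|\nabla^kW|\lesssim h^{n-k}$ for $k\leq2$ and $|\div v|\lesssim h^{-1}|\nabla u|+h^{-2}|u|$, we arrive at
\begin{align*}
|Q(v)|&\lesssim\int_{\{h\geq\delta\}}h^{n-2}\big(|\nabla u|^2+|u/h|^2\big)dx+\delta^{n-1}\|\nabla u\|\,\|\zeta\nabla^2u\|\\
&\lesssim(1+\delta^{n-2})\|\nabla u\|^2+\delta^n\|\nabla u\|\,Y .
\end{align*}
As $|\Omega|=\delta^{-n-2}$, this gives $|\Omega Q(v)|\lesssim M^4\|\nabla u\|^2+M^2\|\nabla u\|Y$. We conclude by \eqref{eq:visc} and Young's inequality.
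\end{proof}

We turn to dispersion. Let $\mathbb P=(-\Delta)^{-1}\curl\curl$ be the Helmholtz projection on $\R^3$. On divergence free fields, the equation $\partial_tw+\Omega\mathbb P(e_3\times w)=0$ generates a unitary group $U(t)$. It is a combination of the two Fourier multipliers $e^{\pm i\Omega t\xi_3/|\xi|}$, with bounded coefficients that do not depend on $t$. The Strichartz estimate of Koh, Lee and Takada \cite{KLT2}, for the admissible pair $(4,4)$, gives after scaling
\begin{equation}\label{eq:strichartz}
\|U(t)g\|_{L^4(\R\times\R^3)}^4\leq C\frac{N^3}{|\Omega|}\|g\|^4
\end{equation}
for every divergence free $g\in L^2(\R^3)$ with Fourier support in $\{N/2\leq|\xi|\leq2N\}$. We need a version for fields which solve the equation only approximately.

\begin{lemm}\label{lem:disp}
Let $I$ be a compact interval. Let $w\in H^1(I;L^2(\R^3))$ be divergence free with Fourier support in $\{N/2\leq|\xi|\leq2N\}$, and put $G:=\partial_tw+\Omega\mathbb P(e_3\times w)$. Then, with an absolute constant $C$,
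\[
\|w\|_{L^4(I\times\R^3)}^4\leq C\frac{N^3}{|\Omega|}\|w\|_{L^\infty(I;L^2)}^2\Big(\|w\|_{L^\infty(I;L^2)}^2+\|w\|_{L^2(I;L^2)}\|G\|_{L^2(I;L^2)}\Big).
\]
\end{lemm}

\begin{proof}
Let $F(t)=U(-t)w(t)$, so that $F'=U(-t)G$. Divide $I$ into $2^k$ intervals of length $\tau_k=2^{-k}|I|$. Let $F_k$ be the step function which equals the mean of $F$ on each of them. Then $F_k\to F$ uniformly in $L^2$. By Bernstein's inequality,
\[
w=U(t)F_0+\sum_{k\geq1}U(t)(F_k-F_{k-1})\quad\text{in }L^4(I\times\R^3).
\]
By \eqref{eq:strichartz}, the first term obeys the desired bound. Let $g=F_k-F_{k-1}$, and let $g_i$ be its values on the $2^k$ intervals. Applying \eqref{eq:strichartz} on each interval, we get
\[
\|U(t)g\|_{L^4(I\times\R^3)}^4\leq C\frac{N^3}{|\Omega|}\sum_i\|g_i\|^4\leq C\frac{N^3}{|\Omega|}\|w\|_{L^\infty(I;L^2)}^2\,\tau_k^{-1}\|g\|_{L^2(I;L^2)}^2 .
\]
Averaging is an orthogonal projection in $L^2(I;L^2)$. Together with Poincar\'e's inequality in time, this shows that
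\[
\tau_k^{-1}\|g\|_{L^2(I;L^2)}^2\leq C\min\big\{\tau_k^{-1}\|w\|_{L^2(I;L^2)}^2,\ \tau_k\|G\|_{L^2(I;L^2)}^2\big\}.
\]
The fourth roots of these minima form two geometric sequences in $k$. Their sum is at most $C(\|w\|_{L^2(I;L^2)}\|G\|_{L^2(I;L^2)})^{1/4}$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}
We start from a local solution, derive three a priori estimates, and combine them in a continuation argument.

\medskip
\noindent\textbf{First step: Local well-posedness}

\begin{prop}\label{prop:local}
Let $\Omega\in\R$, $u_0\in\cV\cap H^2_{\rm loc}(D)$ and $f\in L^\infty(0,\infty;H^1(D))$. Then \eqref{eq:main} has a unique strong solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\|\nabla u(t)\|$ is unbounded on $[0,T_{\max})$. For every $T<T_{\max}$,
\[
u\in C([0,T];H^2_{\rm loc}(D))\cap L^2(0,T;H^3_{\rm loc}(D)),\qquad\partial_t\omega\in L^2(0,T;L^2_{\rm loc}(D)),
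\]
and \eqref{eq:vort} holds almost everywhere.
\end{prop}

The proof is in Appendix \ref{sec:A}. From now on $u$ is this solution, with data as in Theorem \ref{thm:main}. Its regularity implies that $Z$ is locally absolutely continuous, with $Z'=2\int\Psi\cdot\partial_t\omega\,dx$.

\medskip
\noindent\textbf{Second step: A priori estimates}

In this step we assume that
\begin{equation}\label{eq:standing}
|\Omega|\geq e,\qquad\|\nabla u_0\|^2\leq|\Omega|,\qquad E\leq M,\qquad\delta^{n-1}E^2\leq c_1,
\end{equation}
where $c_1>0$ is a small constant fixed in the next two proofs. Since $\div(\rho u)=0$, we have $\frac{d}{dt}|u|_\rho^2+2a(u)=2\int\rho f\cdot u\,dx$. Poincar\'e's inequality therefore gives
\begin{equation}\label{eq:energy}
\sup_{0\leq t<T_{\max}}|u(t)|_\rho^2\lesssim E,\qquad\int_I\|\nabla u\|^2dt\lesssim E
\end{equation}
for every interval $I\subset[0,T_{\max})$ of length at most $2$.

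We first show that a bound for $Z$ controls the solution up to the boundary.

\begin{lemm}\label{lem:H1}
If $T<T_{\max}$ and $Z\leq|\Omega|^{4/3}$ on $[0,T]$, then $\|\nabla u\|^2\lesssim E^2|\Omega|$ on $[0,T]$.
\end{lemm}

\begin{proof}
Write $a=a(u(t))$. By \eqref{eq:energy}, $a\lesssim E^{1/2}|Au|_\rho$. Testing \eqref{eq:abstract} with $Au$ gives
\[
a'+|Au|_\rho^2\leq CE\Omega^2+C|u\cdot\nabla u|_\rho^2 .
\]
We apply $\|g\|_{L^\infty}^2\lesssim\|g\|^{1/2}\|\nabla^2g\|^{3/2}$ to $g=\sr\zeta^2u$. Since $\delta^{-2}\leq|\Omega|^{2/3}$, \eqref{eq:Zcontrol} shows that $\rho|u|^2\lesssim E|\Omega|$ on $\{h\geq2\delta\}$. On $\{h<2\delta\}$ we use Lemma \ref{lem:elliptic}. Altogether,
\[
|u\cdot\nabla u|_\rho^2\lesssim E^{3/2}|\Omega|\,|Au|_\rho+\big(\delta^{3n/2}(aE)^{1/2}+\delta^{n-1}E\big)|Au|_\rho^2 .
\]
Let $C_*\geq1$, and note that $\delta^{3n/2}|\Omega|^{1/2}=\delta^{n-1}$. As long as $a\leq2C_*E^2|\Omega|$, the expression in parentheses is at most $3C_*^{1/2}c_1$. If $c_1$ is small in terms of $C_*$, we deduce
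\[
a'+cE^{-1}a^2\leq CE^3\Omega^2,
\]
with $c$ and $C$ independent of $C_*$. Hence $a\leq\max\{a(0),(C/c)^{1/2}E^2|\Omega|\}$. We choose $C_*$ so that this maximum is at most $C_*E^2|\Omega|$, and then choose $c_1$. The claim follows from the continuity of $a$.
\end{proof}

Let $D_\delta:=\{h>4\delta\}$. The growth of $Z$ is governed by an $L^4$ norm on this set.

\begin{lemm}\label{lem:H2}
If $T<T_{\max}$ and $Z\leq|\Omega|^{4/3}$ on $[0,T]$, then almost everywhere on $[0,T]$
\[
Z'+cY^2\leq C\Big(M^4\|\nabla u\|^2+E+\|\sr\nabla u\|_{L^4(D_\delta)}^4\Big).
\]
\end{lemm}

\begin{proof}
Multiply \eqref{eq:vort} by $\Psi$. Lemma \ref{lem:linear} handles the linear terms, and bounds the force term by $CE^{1/2}Y$. For the nonlinear term we use $\curl(u\cdot\nabla u)=u\cdot\nabla\omega-\omega\cdot\nabla u+\omega\div u$ and $\div(Wu)=\rho u\cdot\nabla(\zeta^4)$. Integration by parts gives
\[
\Big|\int_D\Psi\cdot\curl(u\cdot\nabla u)\,dx\Big|\lesssim\int_D\rho|u||\nabla(\zeta^4)||\nabla^2u|^2dx+\int_DW|\nabla u||\nabla^2u|^2dx .
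\]

Consider first the region $\{h\leq8\delta\}$, which contains the support of $\nabla\zeta$. We have $\|\zeta\nabla^2u\|\leq\delta Y$ and, by Sobolev's inequality, $\|\zeta^2\nabla^2u\|_{L^6}\lesssim Y$. So this region contributes at most a constant times
\[
\delta^{n-1}\|u\|_{L^6}\|\zeta\nabla^2u\|\,\|\zeta^2\nabla^2u\|_{L^3}+\delta^n\|\nabla u\|\,\|\zeta^2\nabla^2u\|_{L^4}^2\lesssim\delta^{n+\frac12}\|\nabla u\|\,Y^2 .
\]
By Lemma \ref{lem:H1}, $\delta^{n+1/2}\|\nabla u\|\lesssim\delta^{(n-1)/2}E\leq c_1^{1/2}$. This contribution is therefore absorbed if $c_1$ is small.

In the remaining region we use, with $g=\nabla u$, the pointwise inequality
\[
|g||\nabla g|^2\leq\sum_j\partial_j\big(|g|\,g\cdot\partial_jg\big)+|g|^2|\Delta g| .
\]
We integrate it against $\rho\,\theta(h/(4\delta))$. The gradient of this weight is $O(\rho/\delta)$ and vanishes outside $D_\delta$. Since $\zeta=1$ on $D_\delta$, we obtain
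\[
\int_{\{h>8\delta\}}\rho|\nabla u||\nabla^2u|^2dx\lesssim\int_{D_\delta}\rho|\nabla u|^2\big(|\nabla^3u|+\delta^{-1}|\nabla^2u|\big)dx\lesssim\|\sr\nabla u\|_{L^4(D_\delta)}^2Y .
\]
Young's inequality completes the proof.
\end{proof}

The next lemma is where dispersion enters. Its hypothesis contains the factor $\kappa^2$, while its conclusion contains $\kappa^3$. This gain will close the estimates.

\begin{lemm}\label{lem:L4}
Let $0<\kappa\leq1$ and $\Lambda>0$ satisfy
\begin{equation}\label{eq:Lambda}
M\leq\kappa\Lambda,\qquad E\Lambda^3(\log|\Omega|)^{10}\leq\kappa^3|\Omega| .
\end{equation}
Let $I\subset[0,T_{\max})$ be a compact interval of length at most $2$ such that
\begin{equation}\label{eq:boot}
\int_I\|\nabla u\|^2dt\leq\kappa^2,\qquad X(I):=\sup_IZ+\int_IY^2dt\leq\kappa^2\Lambda^4 .
\end{equation}
Then $\|\sr\nabla u\|_{L^4(I\times D_\delta)}^4\lesssim E\kappa^3\Lambda^4$.
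\end{lemm}

\begin{proof}
All norms in time are taken over $I$. Put $L:=\log|\Omega|$ and
\[
S:=\|\sr u\|_{L^4(I\times D_\delta)}+\Lambda^{-1}\|\sr\nabla u\|_{L^4(I\times D_\delta)} .
\]
By Proposition \ref{prop:local}, $S$ is finite. Recall that $\delta^{-1}\leq\kappa\Lambda$. On the set $\{h\geq2\delta\}$, Lemma \ref{lem:divcurl}, \eqref{eq:energy} and \eqref{eq:boot} give
\begin{equation}\label{eq:ubounds}
\begin{aligned}
\|\sr\nabla^ku\|_{L^\infty L^2}&\lesssim E^{1/2}(\kappa^{1/2}\Lambda)^k&&(k=0,1,2),\\
\|\nabla^ku\|_{L^2L^2}&\lesssim\kappa\Lambda^{k-1}&&(k=1,2,3).
\end{aligned}
\end{equation}
Moreover $\|u/h\|_{L^2L^2}\lesssim\kappa$ by \eqref{eq:hardy}.

\smallskip
\emph{(a) Decomposition into layers and frequencies.}
For $\ell\in\{4\delta,8\delta,16\delta,\dots\}$, let
\[
\varphi_\ell:=\theta(2h/\ell)-\theta(h/\ell).
\]
These functions sum to $1$ on $D_\delta$, and they vanish identically unless $\ell\lesssim1$. Each $\varphi=\varphi_\ell$ satisfies
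\begin{equation}\label{eq:cutoff}
\operatorname{supp}\varphi\subset\{\ell/2\leq h\leq2\ell\},\qquad|\nabla^k\varphi|\lesssim\ell^{-k}\quad(0\leq k\leq3).
\end{equation}
For fixed $\ell$ we use an inhomogeneous Littlewood--Paley decomposition $1=\sum_NP_N$ on $\R^3$, with $N\in\{\ell^{-1},2\ell^{-1},4\ell^{-1},\dots\}$. The first block localizes to $|\xi|\leq2/\ell$, and the others to $N/2\leq|\xi|\leq2N$. Set
\[
\nu:=N/\Lambda,\qquad\alpha_N:=E^{1/2}\min\{1,\kappa\nu^{-2}\},\qquad\beta_N:=\kappa\min\{1,\nu^{-2}\}.
\]
Let $\varphi$ be any function with the properties \eqref{eq:cutoff}. Since $\ell^{-1}\leq\kappa\Lambda$, the product $\varphi u$ satisfies \eqref{eq:ubounds} on $\R^3$, with $\ell^{n/2}$ in place of $\sqrt\rho$. In addition $\|\varphi u\|_{L^2L^2}\lesssim\kappa\ell$. Hence, for all $N$,
\begin{equation}\label{eq:blocks}
\|P_N(\varphi u)\|_{L^\infty L^2}\lesssim\ell^{-n/2}\alpha_N,\qquad\|P_N(\varphi u)\|_{L^2L^2}\lesssim N^{-1}\beta_N .
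\end{equation}

Let $s_{\ell,N}:=\ell^{n/2}\|P_N(\varphi_\ell u)\|_{L^4(I\times\R^3)}$. Then
\begin{equation}\label{eq:sums}
S\lesssim\sum_{\ell,N}(1+\nu)s_{\ell,N},\qquad\Lambda^{-1}\|\sr\nabla u\|_{L^4(I\times D_\delta)}\lesssim\sum_{\ell,N}\nu\,s_{\ell,N}.
\end{equation}
We claim that, with $\sigma:=2(n-1)/3>0$,
\begin{equation}\label{eq:claim}
s_{\ell,N}^4\lesssim\ell^\sigma\kappa\,\alpha_N^2\beta_N+\mathbf 1_{\{N\leq\Lambda^2\}}\frac{\Lambda^3}{|\Omega|}\,\frac{E(E+S^2)}{(1+\nu)^4}.
\end{equation}

\smallskip
\emph{(b) Cases which need no dispersion.}
By Bernstein's inequality and \eqref{eq:blocks},
\begin{equation}\label{eq:bernstein}
s_{\ell,N}^4\lesssim\ell^{2n}N^3\|P_N(\varphi_\ell u)\|_{L^\infty L^2}^2\|P_N(\varphi_\ell u)\|_{L^2L^2}^2\lesssim(\ell^nN\beta_N)\,\alpha_N^2\beta_N .
\end{equation}
If $N=\ell^{-1}$, then $\ell^nN\beta_N\leq\ell^{n-1}\kappa$. If $N>\Lambda^2$, then $N\beta_N\leq\kappa$. If $\ell=4\delta$, we use $N\beta_N\leq\kappa\Lambda$ and $\delta^n\Lambda\leq\delta^n|\Omega|^{1/3}=\delta^\sigma$. So \eqref{eq:claim} holds in these three cases.

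\smallskip
\emph{(c) The case $\ell\geq8\delta$ and $\ell^{-1}<N\leq\Lambda^2$.}
Write $\varphi=\varphi_\ell$. Both $\varphi$ and $\nabla\varphi$ now vanish outside $D_\delta$. From $-\Delta=\curl\curl-\nabla\div$ we get $\varphi u=w+r$, where
\[
w:=(-\Delta)^{-1}\curl(\varphi\omega),\qquad
r:=(-\Delta)^{-1}\Big(\curl(\nabla\varphi\times u)-\nabla\big((\nabla\varphi-\varphi b)\cdot u\big)\Big).
\]
The functions $\ell\nabla\varphi$ and $\ell\varphi b$ satisfy \eqref{eq:cutoff}. Thus $P_Nr$ obeys \eqref{eq:blocks} with an extra factor $(\ell N)^{-1}$. As in \eqref{eq:bernstein},
\[
\ell^{2n}\|P_Nr\|_{L^4(I\times\R^3)}^4\lesssim(\ell N)^{-4}\ell^nN\alpha_N^2\beta_N^2\leq\ell^{n-1}\kappa\,\alpha_N^2\beta_N .
\]
It also follows that $P_Nw$ obeys \eqref{eq:blocks}.

Since $w$ is divergence free, $\curl(e_3\times w)=-\partial_3w$. Therefore
\[
\mathbb P(e_3\times w)=-(-\Delta)^{-1}\partial_3\curl w=-(-\Delta)^{-1}\mathbb P\,\partial_3(\varphi\omega).
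\]
On the other hand, $\curl(\varphi\partial_3u)=\mathbb P(\varphi\partial_3\omega+\nabla\varphi\times\partial_3u)$. When we compute $G:=\partial_tw+\Omega\mathbb P(e_3\times w)$ from \eqref{eq:vort}, the two terms containing $\Omega\varphi\partial_3\omega$ cancel. We are left with
\[
G=(-\Delta)^{-1}\big(\Omega\,\mathbb PR_1+\curl R_2-\curl R_3\big),
\]
where
\begin{align*}
R_1&=\nabla\varphi\times\partial_3u-(\partial_3\varphi)\omega+\curl\big(\varphi(b\cdot u)e_3\big),\\
R_2&=\varphi\rho^{-1}(\Delta\omega-b\times\cL u)+\varphi\curl f,\\
R_3&=\curl(\varphi\,u\cdot\nabla u)-\nabla\varphi\times(u\cdot\nabla u).
\end{align*}
By \eqref{eq:ubounds}, \eqref{eq:hardy} and $E\leq M\leq\Lambda$, we have $\|R_1\|_{L^2L^2}\lesssim\kappa/\ell$ and $\|R_2\|_{L^2L^2}\lesssim\ell^{-n}\Lambda^2$. On $D_\delta\cap\operatorname{supp}\varphi$, H\"older's inequality gives $\|u\cdot\nabla u\|_{L^2L^2}\lesssim\ell^{-n}\Lambda S^2$. Hence
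\[
\|P_NG\|_{L^2L^2}\lesssim\frac{|\Omega|\kappa}{\ell N^2}+\frac{\Lambda^2}{\ell^nN}+\frac{\Lambda S^2}{\ell^n}.
\]
Lemma \ref{lem:disp}, applied to $P_Nw$, now yields
\[
\ell^{2n}\|P_Nw\|_{L^4(I\times\R^3)}^4\lesssim\ell^{n-1}\kappa\,\alpha_N^2\beta_N+\frac{\Lambda^3}{|\Omega|}\alpha_N^2\big(\nu^3\alpha_N^2+\nu\beta_N+\nu^2\beta_NS^2\big).
\]
Here $\alpha_N^2\lesssim E(1+\nu)^{-4}$, $\nu^3\alpha_N^2\leq E$, $\nu\beta_N\leq1$ and $\nu^2\beta_N\leq1$. This proves \eqref{eq:claim}.

\smallskip
\emph{(d) Summation.}
We have $\sum_\ell\ell^{\sigma/4}\lesssim1$. For $\nu\leq1$ we use $\alpha_N^2\leq E\kappa\nu^{-2}$, and for $\nu\geq1$ we use the definitions. This gives
\[
\nu\,(\kappa\,\alpha_N^2\beta_N)^{1/4}\leq(E\kappa^3)^{1/4}\min\{\nu^{1/2},\nu^{-1/2}\},
\]
which is summable over $N$. Without the factor $\nu$, we still have $\sum_N(\kappa\,\alpha_N^2\beta_N)^{1/4}\lesssim E^{1/4}L$. The last term in \eqref{eq:claim} occurs for at most $CL^2$ pairs $(\ell,N)$. By \eqref{eq:Lambda}, $L^8E\Lambda^3/|\Omega|\leq\kappa^3L^{-2}$. Thus \eqref{eq:sums} gives
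\[
S^4\lesssim EL^4+\kappa^3L^{-2}(E+S^2),\qquad
\Lambda^{-4}\|\sr\nabla u\|_{L^4(I\times D_\delta)}^4\lesssim E\kappa^3+\kappa^3L^{-2}(E+S^2).
\]
The first inequality implies $S^2\lesssim EL^2$. Inserting this into the second proves the lemma.
\end{proof}

\medskip
\noindent\textbf{Third step: Global existence}

Suppose that \eqref{eq:standing}, \eqref{eq:Lambda} and \eqref{eq:boot} hold for $I=[s,t]$, and that $Z\leq|\Omega|^{4/3}$ on $[0,t]$. We integrate Lemma \ref{lem:H2} and use Lemma \ref{lem:L4}. Since $M^4\kappa^2+E\leq2E\kappa^3\Lambda^4$, we obtain a constant $C_1\geq1$ such that
\begin{equation}\label{eq:close}
X([s,t])\leq C_1\big(Z(s)+E\kappa^3\Lambda^4\big).
\end{equation}

Fix $\kappa:=(4C_1E)^{-1}$. By \eqref{eq:energy}, there is a positive integer $K\lesssim E^3$ with the following property: every compact subinterval of $[0,T_{\max})$ of length at most $2$ splits into at most $K$ intervals, on each of which $\int\|\nabla u\|^2dt\leq\kappa^2$. Set
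\[
\Lambda_i:=(2C_1)^i\kappa^{-1}M\quad(i\geq1),\qquad\text{so that}\quad\Lambda_K\leq e^{CE^3}M .
\]
Because $n>1$,
\[
M^3=|\Omega|^{1-\varepsilon},\qquad\varepsilon:=\min\Big\{\frac14,\frac{n-1}{n+2}\Big\}>0 .
\]
Therefore, if $C_0$ is large, \eqref{eq:Omega} implies \eqref{eq:standing}, and also \eqref{eq:Lambda} for $\Lambda=\Lambda_1,\dots,\Lambda_K$. In particular $2M^4\leq\Lambda_K^4\leq|\Omega|^{4/3}$.

Call a time $T\in[0,T_{\max})$ \emph{admissible} if
\[
Z\leq|\Omega|^{4/3}\ \text{on }[0,T]\qquad\text{and}\qquad Z(T)\leq2M^4 .
\]
The time $0$ is admissible, since $Z(0)\leq2|\nabla^2u_0|_\rho^2\leq2|\Omega|\leq2M^4$. Let $T$ be admissible. We show that $T_{\max}>T+2$ and that $[T+1,T+2]$ contains an admissible time.

Let $T'\in(T,T+2]$ with $T'<T_{\max}$. Take a partition $T=t_0<\dots<t_k=T'$ as above, with $k\leq K$. We prove by induction on $i=1,\dots,k$ that
\begin{equation}\label{eq:induction}
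Z(t_{i-1})\leq\frac{\kappa^2\Lambda_i^4}{4C_1},\qquad X([t_{i-1},t_i])\leq\frac{\kappa^2\Lambda_i^4}{2}.
\end{equation}
For $i=1$, the first inequality holds because $T$ is admissible. For $i>1$, it follows from the second inequality at the index $i-1$. Next, $X([t_{i-1},t])$ is continuous in $t\in[t_{i-1},t_i]$, and its initial value is at most $\kappa^2\Lambda_i^4/4$. As long as it does not exceed $\kappa^2\Lambda_i^4$, we have $Z\leq|\Omega|^{4/3}$ on $[0,t]$. Then \eqref{eq:close} applies with $\Lambda=\Lambda_i$, and gives
\[
X([t_{i-1},t])\leq\tfrac14\kappa^2\Lambda_i^4+C_1E\kappa^3\Lambda_i^4=\tfrac12\kappa^2\Lambda_i^4 .
\]
By continuity this holds up to $t=t_i$, which proves \eqref{eq:induction}.

Consequently $Z\leq|\Omega|^{4/3}$ on $[0,T']$. Lemma \ref{lem:H1} bounds $\|\nabla u\|$ on $[0,T']$ uniformly in $T'$, so $T_{\max}>T+2$ by Proposition \ref{prop:local}. We may thus take $T'=T+2$. By \eqref{eq:Ycontrol}, $Z\lesssim\|\zeta\nabla^2u\|^2\lesssim\|\nabla u\|Y$. Hence \eqref{eq:energy} and \eqref{eq:induction} yield
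\[
\int_T^{T+2}Z\,dt\leq C(EK)^{1/2}\Lambda_K^2\leq e^{CE^3}M^2\leq M^4,
\]
if $C_0$ is large enough. So $Z\leq M^4$ at some point of $[T+1,T+2]$, and this point is admissible.

It follows that there are arbitrarily large admissible times. Thus $T_{\max}=\infty$ and $Z\leq|\Omega|^{4/3}$ for all times. Lemma \ref{lem:H1} gives the bound for $\|\nabla u\|$, and Theorem \ref{thm:main} is proved. \qed

\appendix
\section{Proof of Proposition \ref{prop:local}}\label{sec:A}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Lemma \ref{lem:elliptic} with $R=2\sup h$, together with $\|\nabla u\|\lesssim|Au|_\rho$, gives
\[
|u\cdot\nabla u|_\rho^2\lesssim\|\nabla u\|^3|Au|_\rho .
\]
This is the inequality on which the classical construction of strong solutions is based \cite{CF}. The Galerkin approximations of \eqref{eq:abstract} in the eigenbasis of $A$ satisfy
\[
\frac{d}{dt}a(u)+|Au|_\rho^2\leq C\big(\Omega^2a(u)+a(u)^3+\|f\|^2\big).
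\]
Hence they are bounded in $L^\infty(0,T;\cV)\cap L^2(0,T;\Dom A)\cap H^1(0,T;\cH)$. Here $T>0$ depends only on $\Omega$ and on upper bounds for $\|\nabla u_0\|$ and $\|f\|_{L^\infty L^2}$. By the Aubin--Lions lemma, a subsequence converges strongly in $L^2(0,T;\cV)$. The limit solves \eqref{eq:abstract}, and it belongs to $C([0,T];\cV)$ by interpolation. The dependence of $T$ on the data gives the continuation criterion.

If $u$ and $u+v$ are strong solutions with the same data, then
\[
\frac{d}{dt}|v|_\rho^2+c\|\nabla v\|^2\leq2\|\nabla u\|\,\|\sr v\|_{L^4}^2\leq C\|\nabla u\|\,|v|_\rho^{1/2}\|\nabla v\|^{3/2}.
\]
The inequalities of Young and Gronwall show that $v=0$.

It remains to prove the interior regularity. Fix $T<T_{\max}$. By Lemma \ref{lem:elliptic}, $u\in L^2(0,T;H^2_{\rm loc}(D))$. Testing \eqref{eq:abstract} with fields of the form $\rho^{-1}\curl\psi$ gives \eqref{eq:vort} in the sense of distributions. Let $\chi\in C_c^\infty(D)$, and let $D'\Subset D$ be a smooth domain containing its support. The field $y=\chi\omega$ belongs to $L^\infty(0,T;L^2(D'))\cap L^2(0,T;H^1_0(D'))$ and solves
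\begin{equation}\label{eq:y}
\partial_ty-\rho^{-1}\Delta y+u\cdot\nabla y-y\cdot\nabla u+y\div u=g,\qquad y(0)=\chi\curl u_0\in H^1_0(D'),
\end{equation}
where
\begin{align*}
g={}&(u\cdot\nabla\chi)\omega-\rho^{-1}\big(2\nabla\chi\cdot\nabla\omega+\omega\Delta\chi+\chi\,b\times\cL u\big)\\
&+\Omega\chi(\partial_3u-e_3\div u)+\chi\curl f .
\end{align*}
Since $u\in L^\infty L^6$ and $\omega\in L^2H^1_{\rm loc}$, we have $g\in L^2((0,T)\times D')$.

We regard \eqref{eq:y} as a linear Dirichlet problem for $y$ in $D'$, where it is uniformly parabolic. For $y\in H^2(D')\cap H^1_0(D')$, the three terms containing $u$ are bounded in $L^2$ by a constant times $\|\nabla u\|\,\|\nabla y\|^{1/2}\|\Delta y\|^{1/2}$. A Galerkin scheme with the multiplier $-\Delta y$ therefore produces a solution in
\[
C([0,T];H^1_0(D'))\cap L^2(0,T;H^2(D'))\cap H^1(0,T;L^2(D')).
\]
Any solution in $L^2(0,T;H^1_0(D'))$ has $\partial_ty\in L^2(0,T;H^{-1}(D'))$, and the multiplier $y$ gives uniqueness in this larger class. So $\chi\omega$ has the regularity just displayed. Since $\chi$ is arbitrary, the stated regularity of $u$ follows from $\Delta u=-\curl\omega-\nabla(b\cdot u)$ and interior elliptic estimates.
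\end{proof}

\end{document}
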